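\documentclass[letterpaper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\Z_+}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Ev}{\mathbf E}
\newcommand{\vp}{\mathrm v_P}

\begin{document}

\title{Short Proofs for Systems of One-dimensional Random Walks in a Common Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peterson proved a uniform law of large numbers for independent ballistic random walks sharing a one-dimensional random environment. His proof rests on three earlier large deviation papers and a coarse-graining argument. We give a self-contained proof from the ergodic theorem and one explicit exponential supermartingale. The same computation yields his uniform quenched slowdown bound, with the same exponent, and the hydrodynamic limit follows. We also give a short proof, without coupling, that the particle configuration converges to its Poisson equilibrium.
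\end{abstract}

\section{Introduction and Main Results}

This paper concerns the system of random walks in a random environment (RWRE) studied by Peterson \cite{Pet}. An environment is a sequence $\w=\{\w_x\}_{x\in\Z}\in\Omega:=[0,1]^\Z$, chosen according to a law $P$. Under the \emph{quenched} law $P_\w$, the walks $X^{y,i}_\cdot$, $y\in\Z$, $i\ge1$, are independent Markov chains with $X^{y,i}_0=y$. From a site $x$ they step to $x+1$ with probability $\w_x$ and to $x-1$ otherwise. We abbreviate $X^{y,1}_n$ to $X^y_n$. The \emph{averaged} law is $\P(\cdot)=\int P_\w(\cdot)P(d\w)$, and the expectations for these three laws are $E_P$, $E_\w$ and $\E$. The shifts are $(\theta^x\w)_y=\w_{x+y}$.

Two assumptions, those of \cite{Pet}, are in force throughout.

\begin{asm}\label{iid}
Under $P$ the $\w_x$ are i.i.d., with values in $[c,1-c]$ for some $c>0$.
\end{asm}
\begin{asm}\label{bal}
The ratios $\rho_x:=(1-\w_x)/\w_x$ satisfy $E_P[\rho_0]<1$.
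\end{asm}

Solomon \cite{Sol} showed that each walk then has the asymptotic speed
\[
\vp:=\frac{1-E_P[\rho_0]}{1+E_P[\rho_0]}\in(0,1).
\]
The main theorem says that polynomially many walks attain this speed simultaneously.

\begin{thm}[{\cite[Theorem 1.1]{Pet}}]\label{ULLN}
For all $A<B$ and $\gamma<\infty$,
\[
\lim_{n\to\infty}\ \max_{y\in(An,Bn],\ i\le n^\gamma}\left|\frac{X^{y,i}_n-y}{n}-\vp\right|=0,\qquad \P\text{-a.s.}
\]
\end{thm}

The proof in \cite{Pet} treats speedups with the large deviation principle of \cite{CGZ} and divides slowdowns into three cases, according to the support of $\w_0$. The first two cases use \cite{CGZ} and \cite{DPZ}. The third adapts the coarse graining of Gantert and Zeitouni \cite{GZ}, which in turn uses the averaged estimates of \cite{DPZ}. We replace all of this by one estimate, proved directly in Section \ref{sec:dev}.

\begin{prop}\label{dev}
Suppose that $r>1$ and $E_P[\rho_0^r]<1$. For all $A<B$, $\gamma<\infty$ and $\delta>0$, $P$-a.s.,
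\[
\lim_{n\to\infty}\frac{1}{n^{1-1/r}}\log P_\w\Bigl(\exists\, y\in(An,Bn],\ i\le n^\gamma:\ |X^{y,i}_n-y-n\vp|\ge\delta n\Bigr)=-\infty .
\]
\end{prop}

\begin{cor}[{\cite[Proposition 1.2]{Pet}}]\label{slow}
Suppose that $E_P[\rho_0^s]=1$ for some $s>1$. For all $A<B$, $\gamma<\infty$, $\delta>0$ and $v\in(0,\vp)$, $P$-a.s.,
\[
\lim_{n\to\infty}\frac{1}{n^{1-1/s-\delta}}\log P_\w\Bigl(\exists\, y\in(An,Bn],\ i\le n^\gamma:\ X^{y,i}_n-y\le nv\Bigr)=-\infty .
\]
\end{cor}

\begin{rem}
Our starting point is classical: if the increments of $h$ are the quenched mean crossing times, then $h(X^y_n)-n$ is a martingale. See \cite{Koz} for such coordinates and \cite{CMP} for Lyapunov functions for RWRE. The increments of $h$ are unbounded in general, and Azuma's inequality gives only the exponent $1-2/r$, which is useless for $r\le2$. We perturb $h$ so that its surplus drift absorbs the quadratic term in the usual exponential martingale estimate (as in \cite{Fre}). This perturbation is what shortens the proof.

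The closest earlier estimate that we know is that of Ahn and Peterson \cite[Section 2]{AP}. They bound quenched exponential moments of hitting times in terms of mean crossing times, after inserting a reflection point, and combine this with a decomposition of the environment at ladder points. Fribergh, Gantert and Popov \cite{FGP} study slowdowns through valleys and spectral gaps. We need no hitting times, reflections or decomposition of the environment.
\end{rem}

Next, let $\eta_0^N\in(\Zp)^\Z$, $N\ge1$, be initial configurations. They may be random and may depend on $\w$, but given $\w$ they are independent of the walks. Put
\[
\eta^N_n(x)=\sum_{y\in\Z}\sum_{i=1}^{\eta^N_0(y)}\mathbf 1\{X^{y,i}_n=x\},
\]
and let $\mathcal C_0$ denote the compactly supported continuous functions on $\R$.

\begin{thm}[{\cite[Theorem 1.4]{Pet}}]\label{hydro}
Suppose that $\alpha_0$ is a bounded function and that, for every $g\in\mathcal C_0$,
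\begin{equation}\label{IC}
\frac1N\sum_x\eta^N_0(x)g(x/N)\longrightarrow\int\alpha_0(y)g(y)\,dy
\end{equation}
$\P$-a.s.\ as $N\to\infty$. Then for every $g\in\mathcal C_0$ and $t\ge0$,
\begin{equation}\label{HL}
\frac1N\sum_x\eta^N_{\lfloor Nt\rfloor}(x)g(x/N)\longrightarrow\int\alpha_0(y-\vp t)g(y)\,dy
\end{equation}
$\P$-a.s. The implication also holds when both limits are taken in $P_\w$-probability, for $P$-a.e.\ $\w$.
\end{thm}

The last result describes the configuration without rescaling. Let $\nu$ be a measurable map from $\Omega$ to the probability laws on $\Zp$. Write $\P_\nu$ and $\E_\nu$ for the averaged law and expectation of the system $\{\eta_n\}$ when, given $\w$, the initial configuration has law $\nu^\w:=\bigotimes_x\nu(\theta^x\w)$. For $\alpha\ge0$ set
\begin{equation}\label{fdef}
\pi_\alpha(\w)=\mathrm{Poisson}(\alpha f(\w)),\qquad f(\w)=\frac1{\w_0}\bigl(1+\rho_1+\rho_1\rho_2+\cdots\bigr).
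\end{equation}

\begin{thm}[{\cite[Lemma 4.3 and Theorem 1.6]{Pet}}]\label{stat}
For $P$-a.e.\ $\w$, the laws $\pi_\alpha^\w$ are stationary for the quenched dynamics. If $\E_\nu[\eta_0(0)]<\infty$ and $\alpha=\vp\E_\nu[\eta_0(0)]$, then $\P_\nu(\eta_n\in\cdot)$ converges weakly on $(\Zp)^\Z$ to $\P_{\pi_\alpha}(\eta_0\in\cdot)$.
\end{thm}

Section \ref{sec:dev} proves Proposition \ref{dev} and Corollary \ref{slow}. Section \ref{sec:lln} deduces Theorems \ref{ULLN} and \ref{hydro}, and Section \ref{sec:stat} proves Theorem \ref{stat}. The references serve only to give credit: the proofs use nothing beyond textbook facts such as Birkhoff's theorem.

\section{Uniform Quenched Deviation Bounds}\label{sec:dev}

Let $r$ be as in Proposition \ref{dev}, and let $\|\cdot\|_r$ be the norm of $L^r(P)$. Fix a number $\e$, \emph{of either sign}, with
\[
0<|\e|<\e_0:=\frac{1-\|\rho_0\|_r}{1+\|\rho_0\|_r}\le\vp .
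\]
Put $\kappa=(1+\e)/(1-\e)$, so that $\kappa\|\rho_0\|_r<1$, and define
\begin{equation}\label{adef}
a_x=\frac1{1-\e}\sum_{k\ge0}\kappa^k\,\frac{\rho_x\rho_{x-1}\cdots\rho_{x-k+1}}{\w_{x-k}},
\end{equation}
where the empty product is $1$. Separating the term $k=0$ gives $(1-\e)a_x=1/\w_x+(1+\e)\rho_xa_{x-1}$, that is,
\begin{equation}\label{rec}
(1-\e)\,\w_x\,a_x-(1+\e)(1-\w_x)\,a_{x-1}=1 .
\end{equation}
Define $h:\Z\to\R$ by $h(0)=0$ and $h(x+1)-h(x)=a_x$. The first lemma is all that we need to know about the environment.

\begin{lem}\label{env}
$P$-a.s., the $a_x$ are finite and, for every $L<\infty$,
\[
\max_{|x|\le Ln}a_x=o(n^{1/r})\qquad\text{and}\qquad\max_{|x|\le Ln}\Bigl|h(x)-\frac{x}{\vp-\e}\Bigr|=o(n).
\]
\end{lem}
\begin{proof}
The factors in each term of \eqref{adef} are independent, and $1/\w_0=1+\rho_0$. Summing geometric series, with Minkowski's inequality for the first, gives
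\[
\|a_0\|_r\le\frac{\|1+\rho_0\|_r}{(1-\e)(1-\kappa\|\rho_0\|_r)}<\infty,\qquad
E_P[a_0]=\frac{1+E_P[\rho_0]}{(1-\e)(1-\kappa E_P[\rho_0])}=\frac1{\vp-\e}.
\]
Since $a_x=a_0\circ\theta^x$, Birkhoff's theorem applied to $a_0^r$ and to $a_0$ shows that $a_x^r/|x|\to0$ and $h(x)/x\to1/(\vp-\e)$ as $|x|\to\infty$. These limits imply the two claims.
\end{proof}

The second lemma holds in any fixed environment in which the $a_x$ are finite.

\begin{lem}\label{mart}
If $a_x\le M$ for all $x$ with $|x-y|\le n$, then
\[
E_\w\exp\Bigl\{\frac\e M\bigl(n-h(X^y_n)+h(y)\bigr)\Bigr\}\le1 .
\]
\end{lem}
\begin{proof}
Let $\lambda=\e/M$. For $k<n$, put $D=h(X^y_{k+1})-h(X^y_k)$ and let $E_k$ denote quenched expectation given the first $k$ steps. When $X^y_k=x$, the increment $D$ equals $a_x$ with probability $\w_x$ and $-a_{x-1}$ otherwise. Thus $|D|\le M$, and \eqref{rec} says exactly that
\[
E_k\bigl[D-\e|D|\bigr]=1 .
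\]
We have $e^{-u}\le1-u+u^2$ for $|u|\le1$, and $\lambda^2D^2\le\lambda^2M|D|=\lambda\e|D|$. Therefore
\[
E_k\bigl[e^{-\lambda D}\bigr]\le1-\lambda E_k\bigl[D-\e|D|\bigr]=1-\lambda\le e^{-\lambda}.
\]
So $\exp\{\lambda(k-h(X^y_k)+h(y))\}$, $0\le k\le n$, is a supermartingale started at $1$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{dev}}]
Fix $\w$ as in Lemma \ref{env}. Let $L=|A|+|B|+1$ and $M_n=\max_{|x|\le Ln}a_x$. For $y\in(An,Bn]$, all sites within distance $n$ of $y$ lie in $[-Ln,Ln]$. Hence, uniformly in $y$ and in the path of the walk,
\[
\e\bigl(n-h(X^y_n)+h(y)\bigr)=\frac{\e\,(n\vp-X^y_n+y)-\e^2n}{\vp-\e}+o(n).
\]
Recall that $0<\vp-\e<2$. For large $n$, the right side is therefore at least $\e^2n/2$ whenever $\e(n\vp-X^y_n+y)\ge2\e^2n$. By Lemma \ref{mart} and Markov's inequality, for large $n$,
\begin{equation}\label{onewalk}
\max_{y\in(An,Bn]}P_\w\Bigl(\e\,(n\vp-X^y_n+y)\ge2\e^2n\Bigr)\le\exp\Bigl\{-\frac{\e^2n}{2M_n}\Bigr\}.
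\end{equation}
We may assume that $\delta<2\e_0$. The event in \eqref{onewalk} is $\{X^y_n-y\le(\vp-\delta)n\}$ when $\e=\delta/2$, and it is $\{X^y_n-y\ge(\vp+\delta)n\}$ when $\e=-\delta/2$. In both cases $n/M_n$ grows faster than $n^{1-1/r}$, by Lemma \ref{env}. A union bound over the $O(n^{\gamma+1})$ walks completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{slow}}]
Choose $r\in(1,s)$ with $1/r<1/s+\delta$. The function $u\mapsto E_P[\rho_0^u]$ is convex, is less than $1$ at $u=1$ and equals $1$ at $u=s$. So $E_P[\rho_0^r]<1$, and Proposition \ref{dev} applies with $\vp-v$ in place of $\delta$.
\end{proof}

\section{The Uniform LLN and the Hydrodynamic Limit}\label{sec:lln}

\begin{proof}[\textbf{Proof of Theorem \ref{ULLN}}]
Since $\rho_0$ is bounded and $E_P[\rho_0]<1$, there is an $r>1$ with $E_P[\rho_0^r]<1$. For $P$-a.e.\ $\w$ and every rational $\delta>0$, the probabilities in Proposition \ref{dev} are summable in $n$. Apply the Borel--Cantelli lemma under $P_\w$ and integrate over $\w$.
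\end{proof}

\begin{rem}
Uniform ellipticity served only to produce $r$. The proof works for any i.i.d.\ environment in $(0,1)$ with $E_P[\rho_0^r]<1$ for some $r>1$.
\end{rem}

The deduction of the hydrodynamic limit is a shortened form of the one in \cite{Pet}.

\begin{proof}[\textbf{Proof of Theorem \ref{hydro}}]
We may take $t>0$. Let $g$ be supported in $[-b,b]$, and put $n=\lfloor Nt\rfloor$ and $L=b+t$. By \eqref{IC} for the test function $g(\cdot+\vp t)$, it suffices to prove that
\[
R_N:=\frac1N\sum_{y\in\Z}\sum_{i=1}^{\eta^N_0(y)}\Bigl(g(X^{y,i}_n/N)-g(y/N+\vp t)\Bigr)\longrightarrow0 .
\]
The terms with $|y|>LN$ vanish. Apply \eqref{IC} to a nonnegative test function equal to $1$ on $[-L,L]$. This gives a constant $C$ such that the events
\[
F_N=\Bigl\{\textstyle\sum_{|y|\le LN}\eta^N_0(y)\le CN\Bigr\}
\]
a.s.\ occur for all large $N$, or satisfy $P_\w(F_N)\to1$ under the weaker hypothesis. On $F_N$,
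\[
|R_N|\le C\max_{|y|\le LN,\ i\le CN}\bigl|g(X^{y,i}_n/N)-g(y/N+\vp t)\bigr| .
\]
The right side tends to $0$ $\P$-a.s., by the uniform continuity of $g$ and Theorem \ref{ULLN} with $-A=B>L/t$ and $\gamma=2$. In particular it tends to $0$ $P_\w$-a.s.\ for $P$-a.e.\ $\w$. Both versions of \eqref{HL} follow.
\end{proof}

\section{Limiting Distribution of the Particle Process}\label{sec:stat}

In \cite{Pet}, Theorem \ref{stat} is proved by coupling two particle systems and showing that the discrepancies die out. We instead condition on the initial configuration, as in the classical work of Dobrushin \cite{Dob} and Stone \cite{Sto}. The number of particles at a site is then a sum of independent indicators. We show that each indicator has small mean and that the sum of the means converges.

Let $p_n(x,z)=P_\w(X^x_n=z)$. The first lemma uses the binomial expansion familiar from work on the zero--two law \cite{OS,FW}.

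\begin{lem}\label{kernel}
For $P$-a.e.\ $\w$, as $n\to\infty$,
\begin{enumerate}
\item[(i)] $\sup_x\sum_z|p_{n+2}(x,z)-p_n(x,z)|\to0$;
\item[(ii)] $\sup_xp_n(x,z)\to0$ for every $z$.
\end{enumerate}
\end{lem}
\begin{proof}
Both suprema are nonincreasing in $n$, because $p_{n+1}=p_1p_n$. So we may take $n=2k$. Since
\[
p_2(x,x)=\w_x(1-\w_{x+1})+(1-\w_x)\w_{x-1}\ge c,
\]
we can write $p_2=cI+(1-c)R$ with $R$ a stochastic matrix. Then $p_{2k}=\sum_jb_k(j)R^j$, where $b_k$ is the Binomial$(k,1-c)$ mass function. Note that $\beta_k:=\max_jb_k(j)\to0$.

We have $b_{k+1}(j)-b_k(j)=(1-c)(b_k(j-1)-b_k(j))$, and $b_k$ is unimodal. Hence $\sum_j|b_{k+1}(j)-b_k(j)|\le2\beta_k$, which proves (i).

For (ii), the identity $\sum_kb_k(j)=1/(1-c)\ge1$ and the strong Markov property give
\[
p_{2k}(x,z)\le\beta_k\sum_jR^j(x,z)\le\beta_k\sum_mp_{2m}(x,z)\le\beta_k\sum_mp_m(z,z).
\]
The last sum is finite because the walk is transient, by Theorem \ref{ULLN}.
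\end{proof}

As in \cite[Lemma 4.1]{Pet}, take i.i.d.\ uniform variables $U_x$, independent of $\w$, and realize $\eta_0(x)$ as the $U_x$-quantile of $\nu(\theta^x\w)$. From now on $\theta$ shifts the i.i.d.\ sequence $\{(\w_x,U_x)\}_{x\in\Z}$, and $\Ev$, $L^1$ and $L^\infty$ refer to the law of this sequence. Then $\theta^2$ is ergodic, $\eta_0(x)=\eta_0(0)\circ\theta^x$, and $p_n(x,z)\circ\theta^y=p_n(x+y,z+y)$. By the last identity, the formulas
\[
T^ng=\sum_xp_n(x,0)\,(g\circ\theta^x),\qquad \Pi^nu=\sum_xp_n(0,x)\,(u\circ\theta^x)
\]
define the powers of operators $T$ on $L^1$ and $\Pi$ on $L^\infty$. Composing the $x$th term with $\theta^{-x}$ shows that
\begin{equation}\label{dual}
\Ev[u\,T^ng]=\Ev[g\,\Pi^nu].
\end{equation}
Since $T$ is positive and $\Pi1=1$, it follows that $T$ is a contraction of $L^1$.

Write $f_x=f\circ\theta^x$. From \eqref{fdef}, $\Ev f=1/\vp$ and $\w_xf_x=1+(1-\w_{x+1})f_{x+1}$. Subtracting the instances $x=-1$ and $x=0$ of this identity gives
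\begin{equation}\label{inv}
Tf=\w_{-1}f_{-1}+(1-\w_1)f_1=f,
\end{equation}
the invariance observed in \cite{CL,Pet}.

The next lemma is an $L^1$ form of the convergence of the environment seen from the particle. Weak convergence goes back to Kesten \cite{Kes}; see \cite{DG} for later results. The identification of the invariant functions in the proof is Kozlov's argument \cite{Koz}.

\begin{lem}\label{mean}
For every $g\in L^1$, $T^ng\to\vp\Ev[g]\,f$ in $L^1$.
\end{lem}
\begin{proof}
Let $H=\{g\in L^1:\|T^ng\|_1\to0\}$. This is a closed subspace, as $T$ is a contraction. It contains $g-T^2g$ for every $g\in L^1$. Indeed, shifting as in \eqref{dual},
\[
\|T^n(g-T^2g)\|_1\le\Ev\Bigl[|g|\sum_x|p_n(0,x)-p_{n+2}(0,x)|\Bigr],
\]
which tends to $0$ by Lemma \ref{kernel}(i) and dominated convergence.

Suppose that $u\in L^\infty$ annihilates $H$. Then $\Pi^2u=u$ by \eqref{dual}. Expanding the square and using \eqref{dual} and \eqref{inv},
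\[
\Ev\Bigl[f\sum_xp_2(0,x)(u\circ\theta^x-u)^2\Bigr]=\Ev\bigl[f\,\Pi^2(u^2)\bigr]-\Ev[fu^2]=0 .
\]
Since $f>0$ and $p_2(0,2)>0$, we get $u\circ\theta^2=u$, so $u$ is constant. By the Hahn--Banach theorem, $H$ contains every function of mean zero. Apply this to $g-\vp\Ev[g]f$ and use $Tf=f$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{stat}}]
Let $\{t_z\}\in[0,1]^\Z$ have finite support, and put
\[
\Phi(\eta)=\prod_z(1-t_z)^{\eta(z)},\qquad q_n(x)=\sum_zp_n(x,z)t_z,\qquad\Lambda=\alpha\sum_zt_zf_z,
\]
with $0^0=1$. The mean of $\Phi$ under $\pi_\alpha^\w$ is $e^{-\Lambda}$. Given $\w$ and $\eta_0$ the particles move independently, so
\begin{equation}\label{gen}
\E_\nu\bigl[\Phi(\eta_n)\mid\w,\eta_0\bigr]=\prod_x(1-q_n(x))^{\eta_0(x)} .
\end{equation}
If $\nu=\pi_\alpha$, the mean of \eqref{gen} given $\w$ is $\exp\{-\alpha\sum_xf_xq_n(x)\}$. This equals $e^{-\Lambda}$, because $\sum_xf_xp_n(x,z)=f_z$ by \eqref{inv}. Stationarity follows.

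Now let $\nu$ be general, with $\alpha=\vp\E_\nu[\eta_0(0)]<\infty$. Lemma \ref{mean} with $g=\eta_0(0)$ gives
\[
\Lambda_n:=\sum_x\eta_0(x)q_n(x)=\sum_zt_z\,(T^ng)\circ\theta^z\longrightarrow\Lambda\qquad\text{in }L^1 .
\]
Since $|1-q-e^{-q}|\le q^2$ for $q\in[0,1]$, comparing factor by factor yields
\[
\Bigl|\prod_x(1-q_n(x))^{\eta_0(x)}-e^{-\Lambda_n}\Bigr|\le\sum_x\eta_0(x)q_n(x)^2\le\Lambda_n\sup_xq_n(x).
\]
By Lemma \ref{kernel}(ii), the right side tends to $0$ in probability. Hence \eqref{gen} tends to $e^{-\Lambda}$ in probability, and bounded convergence gives
\[
\E_\nu[\Phi(\eta_n)]\longrightarrow E_P[e^{-\Lambda}]=\E_{\pi_\alpha}[\Phi(\eta_0)].
\]
Thus the generating functions of all finite-dimensional marginals converge. So the marginals converge weakly, and on the countable product $(\Zp)^\Z$ this is equivalent to weak convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} S.~W. Ahn and J.~Peterson. Oscillations of quenched slowdown asymptotics for ballistic one-dimensional random walk in a random environment. \emph{Electron. J. Probab.} 21 (2016). arXiv:1509.00445.

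\bibitem{CL} L.~Chayes and T.~M. Liggett. One dimensional nearest neighbor exclusion processes in inhomogeneous and random environments. \emph{J. Stat. Phys.} 129 (2007), 193--203.

\bibitem{CGZ} F.~Comets, N.~Gantert and O.~Zeitouni. Quenched, annealed and functional large deviations for one-dimensional random walk in random environment. \emph{Probab. Theory Related Fields} 118 (2000), 65--114.

\bibitem{CMP} F.~Comets, M.~Menshikov and S.~Popov. Lyapunov functions for random walks and strings in random environment. \emph{Ann. Probab.} 26 (1998), 1433--1445.

\bibitem{DPZ} A.~Dembo, Y.~Peres and O.~Zeitouni. Tail estimates for one-dimensional random walk in random environment. \emph{Comm. Math. Phys.} 181 (1996), 667--683.

\bibitem{Dob} R.~L. Dobrushin. On Poisson's law for the distribution of particles in space. \emph{Ukrain. Mat. Zh.} 8 (1956), 127--134.

\bibitem{DG} D.~Dolgopyat and I.~Goldsheid. Local limit theorems for random walks in a random environment on a strip. arXiv:1910.12961.

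\bibitem{FW} S.~R. Foguel and B.~Weiss. On convex power series of a conservative Markov operator. \emph{Proc. Amer. Math. Soc.} 38 (1973), 325--330.

\bibitem{Fre} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem{FGP} A.~Fribergh, N.~Gantert and S.~Popov. On slowdown and speedup of transient random walks in random environment. \emph{Probab. Theory Related Fields} 147 (2010), 43--88.

\bibitem{GZ} N.~Gantert and O.~Zeitouni. Quenched sub-exponential tail estimates for one-dimensional random walk in random environment. \emph{Comm. Math. Phys.} 194 (1998), 177--190.

\bibitem{Kes} H.~Kesten. A renewal theorem for random walk in a random environment. \emph{Proc. Sympos. Pure Math.} 31 (1977), 67--77.

\bibitem{Koz} S.~M. Kozlov. The method of averaging and walks in inhomogeneous environments. \emph{Russian Math. Surveys} 40 (1985), no.~2, 73--145.

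\bibitem{OS} D.~Ornstein and L.~Sucheston. An operator theorem on $L_1$ convergence to zero with applications to Markov kernels. \emph{Ann. Math. Statist.} 41 (1970), 1631--1639.

\bibitem{Pet} J.~Peterson. Systems of one-dimensional random walks in a common random environment. \emph{Electron. J. Probab.} 15 (2010), 1024--1040. arXiv:0907.3680.

\bibitem{Sol} F.~Solomon. Random walks in a random environment. \emph{Ann. Probab.} 3 (1975), 1--31.

\bibitem{Sto} C.~Stone. On a theorem by Dobrushin. \emph{Ann. Math. Statist.} 39 (1968), 1391--1401.

\end{thebibliography}

\end{document}
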